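\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{frontmatter}

\title{Inheritance of oscillation from arbitrary subnetworks of chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a mass action chemical reaction network (CRN) has a positive periodic orbit which is nondegenerate or asymptotically stable. We show that a CRN obtained from it by adding any reactions at all admits a positive periodic orbit if and only if it admits a positive equilibrium. New species may also be inserted into the old reactions, provided that steady fluxes lift. The inherited oscillation can be unavoidably degenerate, even when the original orbit is linearly stable and the larger CRN admits a linearly stable equilibrium. We therefore also prove two theorems on the inheritance of nondegenerate, hyperbolic and linearly stable orbits, which have five of the six known enlargements as special cases. Converses follow: in particular, we determine exactly which networks can be attached to every CRN without destroying its capacity for nondegenerate oscillation. Finally, we give a fully open CRN which oscillates stably although its Jacobian matrix is always Hurwitz. This disproves a conjecture of Banaji.
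\end{abstract}

\end{frontmatter}

\section{Introduction and context of the paper}

Biochemical oscillators are usually studied in isolation, although in a cell they share their species with many other reactions. Oscillation is also much easier to establish in a small chemical reaction network (CRN) than in a large one. Both facts lead to the same question: if a CRN oscillates, must a larger CRN which contains it be able to oscillate too?

Following work on multistationarity \cite{JS,BP}, Banaji \cite{B18} found four enlargements of a CRN which preserve its capacity for hyperbolic, or linearly stable, oscillation. He deduced that, among fully open CRNs, this capacity passes from an induced subnetwork to the whole network. The list has since grown to six enlargements, collected in \cite[Theorem~2]{B23}:
\begin{enumerate}
\item[E1.] adding a reaction without changing the rank \cite{B18};
\item[E2.] adding inflows and outflows of all species \cite{B18};
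\item[E3.] inserting a new species without changing the rank \cite{B18,BBH22};
\item[E4.] inserting a new species arbitrarily, and adding its inflow and outflow \cite{B18};
\item[E5.] adding reversible reactions whose net effects on some new species are linearly independent \cite{B20};
\item[E6.] splitting reactions by intermediate complexes whose parts in some new species are linearly independent \cite{B23}.
\end{enumerate}
These also preserve local bifurcations \cite{BBH25}. Each of them prescribes the form of what is added. For example, only E2 can raise the rank without introducing new species.

There is one obvious obstruction to inheritance. If the stoichiometric matrix of the larger CRN has no positive vector in its kernel, then that CRN has neither positive equilibria nor positive periodic orbits. Our main result, Theorem~\ref{thmmain}, implies that when reactions are added there is no other obstruction.

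\begin{prop}\label{propmain}
Let $\cR$ be a mass action CRN admitting a positive periodic orbit which is nondegenerate or asymptotically stable. Let $\cR'$ be any mass action CRN which includes the reactions of $\cR$. Then $\cR'$ admits a positive periodic orbit if and only if it admits a positive equilibrium.
\end{prop}

The added reactions may involve new species, and may destroy any of the conservation laws of $\cR$. The condition on $\cR'$ is checked by linear programming. Theorem~\ref{thmmain} also treats induced subnetworks.

One would like the inherited orbit to be nondegenerate or stable, at least when $\cR'$ admits a linearly stable equilibrium. Theorem~\ref{thmloss} shows that this is false, so such conclusions need structural hypotheses. We give these in Theorem~\ref{thmmodule}, which contains E1, E3, E4 and E5 as far as a periodic orbit is concerned, and in Theorem~\ref{thmopen}, which contains E2. Theorem~\ref{thmconverse} provides converses. Enlargement E6 modifies reactions in a different way and is not treated here, but it can be combined with our results. We work with mass action kinetics; several results of \cite{B18} allow other kinetics.

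The closest result in spirit to Proposition~\ref{propmain} is due to Blokhuis, Stadler and Vassena \cite{BSV}. For parameter-rich kinetics, a class which excludes mass action, they identify motifs which force periodic orbits, through Hopf bifurcation, in networks which contain them and admit a positive equilibrium. Our arguments need no bifurcation. The difference matters even for fully open CRNs: Theorem~\ref{thmhurwitz} disproves Conjecture~5.2 of \cite{B18}, according to which such a CRN cannot oscillate unless its Jacobian matrix can have purely imaginary eigenvalues.

Our tools are Brouwer degree and averaging along a periodic orbit. The devices of making new species very abundant or very scarce come from \cite{BBH22} and \cite{B20}.

\subsection{Notational preliminaries}

We write $x^a=\prod_i x_i^{a_i}$. For a matrix $M$, $x^M$ is the vector of monomials whose exponents are the \emph{columns} of $M$. The entrywise product and quotient are $x\circ y$ and $x/y$, and $\one$ is a vector of ones. For an index set $I$, $\R^I$ is the coordinate subspace of vectors supported in $I$, and $\Pi_I$ is the coordinate projection onto it. An integral over one period is written $\oint$. Blocks of matrices may be empty.

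\section{Periodic orbits}

Periodic solutions are always nonconstant. The \emph{multipliers} of a periodic orbit are the eigenvalues of the derivative of a Poincar\'e map; thus the trivial Floquet multiplier is left out. The orbit is \emph{nondegenerate} if no multiplier equals $1$, \emph{hyperbolic} if none lies on the unit circle, and \emph{linearly stable} if all lie inside it. This follows \cite{B23}; in \cite{B18} ``nondegenerate'' means hyperbolic. An equilibrium is nondegenerate, hyperbolic or linearly stable if the eigenvalues of its Jacobian matrix are, respectively, nonzero, off the imaginary axis, or in the open left half plane. The symbol $\sP$ stands for any one of these three properties.

We need two classical facts from averaging theory (see \cite{Hale} for background), and prove them in the form required. All functions are smooth.

\begin{lemma}[Averaging along a periodic orbit]\label{lemav}
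Consider
\[
\dot\xi=F(\xi,\eta,\epsilon),\qquad \dot\eta=\epsilon\, G(\xi,\eta,\epsilon).
\]
Suppose that $\dot\xi=F(\xi,\eta^*,0)$ has a periodic solution of type $\sP$ and least period $T$. For $\eta$ near $\eta^*$, let $\theta_\eta$ be its continuation, with period $T_\eta$, and put
\[
g(\eta)=T_\eta^{-1}\oint G(\theta_\eta(t),\eta,0)\dd t .
\]
If $\eta^*$ is an equilibrium of type $\sP$ of $\dot\eta=g(\eta)$, then for small $\epsilon>0$ the system has a periodic orbit of type $\sP$, which tends to $\im\theta_{\eta^*}\times\{\eta^*\}$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a coordinate on a section transverse to $\theta_{\eta^*}$. The Poincar\'e map of the full system has the form $(\zeta,\eta)\mapsto(P,\eta+\epsilon Q)$, with $P$ and $Q$ smooth in $(\zeta,\eta,\epsilon)$. If $\zeta(\eta)$ is the fixed point of $P(\cdot,\eta,0)$, then $Q(\zeta(\eta),\eta,0)=T_\eta g(\eta)$. Differentiating at $\eta^*$ gives
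\[
Q_\eta-Q_\zeta(P_\zeta-I)^{-1}P_\eta=T\,Dg(\eta^*).
\]
So at $(\zeta(\eta^*),\eta^*,0)$ the determinant
\[
\chi(\nu)=\det\begin{pmatrix}P_\zeta-(1+\epsilon\nu)I&P_\eta\\ Q_\zeta&Q_\eta-\nu I\end{pmatrix}
\]
equals $\det(P_\zeta-I)\det(T\,Dg(\eta^*)-\nu I)$. As $\chi(0)\ne0$, the implicit function theorem solves $P=\zeta$, $Q=0$ for small $\epsilon$. At the resulting fixed point, $1+\epsilon\nu$ is a multiplier exactly when $\chi(\nu)=0$. By Rouch\'e's theorem, $\dim\eta$ of the multipliers have the form $1+\epsilon T\lambda+o(\epsilon)$, with $\lambda$ an eigenvalue of $Dg(\eta^*)$. The others tend to the multipliers of $\theta_{\eta^*}$.
\end{proof}

\begin{lemma}[Perturbing a centre]\label{lemcentre}
For $z\in\R^2$ and $\omega\in\R$ consider
\[
\dot z=F_0(z)+\sigma F_1(z,\omega),\qquad \dot\omega=h(z).
\]
Suppose that $F_0$ has an annulus of periodic orbits which are regular level curves $\{H=E\}$ of a first integral $H$. Let $b(E)=\oint h\dd t$ along these orbits, and suppose that $b(E^*)=0$. For $\sigma=0$, write the periodic solutions lying over $\{H=E^*\}$ as $(z(t),\omega_0+\tilde\omega(t))$, and put
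\[
a(\omega_0)=\oint DH(z)\,F_1(z,\omega_0+\tilde\omega)\dd t .
\]
Suppose that $a(\omega^*)=0$ and $a'(\omega^*)\,b'(E^*)<0$. Then for small $\sigma>0$ there is a periodic orbit with nonreal multipliers, which tends to $(z,\omega^*+\tilde\omega)$ as $\sigma\to0$.
\end{lemma}

\begin{proof}
Take a section through $z(0)$, and normalise $\tilde\omega(0)=0$. The Poincar\'e map is $(E,\omega)\mapsto(E+\sigma\alpha,\omega+\beta)$, where $\alpha(E^*,\omega,0)=a(\omega)$ and $\beta(E,\omega,0)=b(E)$. The implicit function theorem solves $\alpha=\beta=0$. At the fixed point $\beta_\omega=O(\sigma)$, so the characteristic polynomial has discriminant
\[
(\sigma\alpha_E-\beta_\omega)^2+4\sigma\alpha_\omega\beta_E=4\sigma a'(\omega^*)b'(E^*)+O(\sigma^2)<0.\qedhere
\]
\end{proof}

By Liouville's formula, a periodic orbit in $\R^3$ with nonreal multipliers is linearly stable if the divergence has negative integral around it.

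\section{Background on CRNs}

A \emph{complex} is a nonnegative integer combination of species, a \emph{reaction} is an ordered pair of distinct complexes, and a CRN $\cR$ is a finite set of species and reactions. A species need not take part in any reaction. Suppose that $\cR$ has $n$ species and $m$ reactions. The columns of the \emph{reactant matrix} $\Gamma_l$ are the reactant complexes, and the columns of the \emph{stoichiometric matrix} $\Gamma$ are the differences between product and reactant complexes. With positive rate constants $\kappa$, the mass action system is
\begin{equation}\label{eqma}
\dot x=\Gamma(\kappa\circ x^{\Gamma_l}).
\end{equation}
The \emph{stoichiometric subspace} is $S=\im\Gamma$, its dimension $r$ is the \emph{rank} of $\cR$, and its cosets give the \emph{stoichiometric classes}. We say that $\cR$ \emph{admits} a behaviour if it occurs for some $\kappa$. All equilibria and periodic orbits of CRNs are understood to be positive. Their nondegeneracy and stability are always relative to their class.

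The reactions $0\rightleftharpoons X$ are the \emph{flows} of the species $X$. To \emph{open} a species is to add its flows, if absent. A CRN is \emph{fully open} if it includes the flows of all its species.

\begin{defn}[Steady fluxes, consistency]
A \emph{steady flux} of $\cR$ is a positive vector in $\ker\Gamma$. A CRN with a steady flux is \emph{consistent}.
\end{defn}

The reaction rates at an equilibrium form a steady flux, and so do the rates integrated around a periodic orbit. Conversely, if $\kappa$ is a steady flux then $\one$ is an equilibrium of \eqref{eqma}.

\subsection{Essential periodic solutions}

Let $\phi^\kappa_t$ be the local flow of \eqref{eqma}. Let $\theta$ be a periodic solution with least period $T$ and rate constants $\kappa^*$. For $(x,\kappa)$ near $(\theta(0),\kappa^*)$, define
\[
\bar v(x,\kappa)=\int_0^T\kappa\circ\phi^\kappa_t(x)^{\Gamma_l}\dd t,\qquad
\Phi(x,\kappa)=\phi^\kappa_T(x)-x=\Gamma\bar v(x,\kappa)\in S .
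\]

\begin{defn}[Essential solutions]
The solution $\theta$ is \emph{essential} if every neighbourhood of $(\theta(0),\kappa^*)$ contains the image of a continuous map $\iota$, defined on a closed $r$-dimensional ball $D$, such that $\Phi\circ\iota$ has no zeros on $\partial D$ and has nonzero Brouwer degree.
\end{defn}

For instance, $\theta$ is essential if $D\Phi(\theta(0),\kappa^*)$ has rank $r$, as at a fold of cycles unfolded by the rate constants.

\begin{lemma}\label{lemess}
If $\theta$ is nondegenerate, or asymptotically orbitally stable, then it is essential.
\end{lemma}

\begin{proof}
Take a hyperplane section of the class through $\theta(0)$, transverse to $\dot\theta(0)$, with Poincar\'e map $P$ and return time $\tau$. In both cases $\theta(0)$ is an isolated fixed point of $P$ with nonzero index. Indeed, a nondegenerate fixed point has index $\pm1$, and an asymptotically stable fixed point of a continuous map in finite dimensions has index $1$ \cite{KZ}.

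For $\zeta$ in the section near $\theta(0)$ and small $s$, put $\iota(\zeta,s)=(\zeta,(\tau(\zeta)+s)\kappa^*/T)$. Scaling all rate constants rescales time, so
\[
\Phi(\iota(\zeta,s))=\phi^{\kappa^*}_s(P(\zeta))-\zeta=P(\zeta)-\zeta+s\,f(\zeta,s),
\]
where $f$ is continuous and close to $\dot\theta(0)$. By transversality, the linear homotopy to $P(\zeta)-\zeta+s\dot\theta(0)$ vanishes only at $(\theta(0),0)$. Hence the degree on any small ball about this point is, up to sign, the index.
\end{proof}

\subsection{Induced subnetworks and lifts of fluxes}

We call $\cR$ an \emph{induced subnetwork} of $\cR'$ if every species of $\cR$ belongs to $\cR'$, and each reaction of $\cR$ arises from a reaction of $\cR'$ on deleting the other species. The species of $\cR$ are \emph{old} and the others are \emph{new}. For each reaction of $\cR$ choose one reaction of $\cR'$ from which it arises. Call the chosen reactions old and the others new. Listing old species and reactions first, the matrices of $\cR'$ are
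\begin{equation}\label{eqblocks}
\Gamma'=\begin{pmatrix}\Gamma&A\\ B&C\end{pmatrix},\qquad
\Gamma'_l=\begin{pmatrix}\Gamma_l&A_l\\ B_l&C_l\end{pmatrix}.
\end{equation}
The \emph{complementary network} $\cN$ has stoichiometric matrix $C$ and reactant matrix $C_l$. It consists of the new reactions with the old species deleted. Some of these may coincide or become trivial, which does not affect the family of differential equations of $\cN$.

Let $K$ be the set of reactions of $\cR'$ which, on deleting the new species, either become reactions of $\cR$ or become trivial. For $u\in\R^K$, let $(\pi u)_j$ be the sum of $u_k$ over those $k$ which become the $j$th reaction of $\cR$. The part of $\Gamma'u$ belonging to the old species is then $\Gamma\pi u$.

\begin{defn}[Lifts]
A \emph{lift} of a steady flux $v$ of $\cR$ is a nonnegative vector $u\in\R^K$ with $\pi u=v$ and $\Gamma'u=0$.
\end{defn}

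\begin{remark}[When all steady fluxes lift]\label{remlift}
If $B$ vanishes on $\ker\Gamma$, then $(v,0)$ is a lift of $v$. This covers the case where $\cR'$ includes the reactions of $\cR$ unchanged, and also E3. Every steady flux also lifts if $\cR'$ includes the flows of all new species, since these flows belong to $K$ and can balance $Bv$.
\end{remark}

\section{Results on the inheritance of periodic orbits}

The first theorem concerns the existence of periodic orbits. With Lemma~\ref{lemess} and Remark~\ref{remlift} it gives Proposition~\ref{propmain}. The other two theorems also preserve the type of the orbit.

\begin{thm}[Adding arbitrary reactions]\label{thmmain}
Let $\cR$ be an induced subnetwork of $\cR'$ such that every steady flux of $\cR$ lifts. Suppose that $\cR$ admits an essential periodic solution $\theta$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\cR'$ admits a periodic orbit;
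\item[(ii)] $\cR'$ admits an equilibrium;
\item[(iii)] $\cR'$ is consistent.
\end{enumerate}
When these hold, $\cR'$ admits periodic solutions along which the concentrations of the old species are arbitrarily close to $\theta$.
\end{thm}

\begin{proof}
We have seen that (i) implies (iii), and that (ii) and (iii) are equivalent. Assume (iii). We will choose the rate constants of $\cR'$ so that, after rescaling, its displacement over time $T$ is close to the product of $\Phi$ with a linear isomorphism.

\medskip\noindent{\bf Step 1: linear algebra.}
Let $v^*=\bar v(\theta(0),\kappa^*)$. The lifts of $v^*$ form a nonempty convex set, so there is a lift $u^*$ whose support $K_1$ contains the support of every other lift. Let $K_2$ consist of all reactions of $\cR'$ outside $K_1$. Let $\Gamma_1$ and $\Gamma_2$ be the corresponding blocks of columns of $\Gamma'$, and put $S_1=\im\Gamma_1$ and $S'=\im\Gamma'$. From now on $\pi$ is restricted to $\R^{K_1}$. It is still onto $\R^m$, because $\pi u^*=v^*$ is positive.

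We claim that $\pi$ maps $\ker\Gamma_1$ onto $\ker\Gamma$. Given $z\in\ker\Gamma$, choose $t>0$ so that $v^*\pm tz$ are positive, and let $u_\pm$ be their lifts. Then $(u_++u_-)/2$ lifts $v^*$, so $u_\pm$ are supported in $K_1$. Thus $(u_+-u_-)/2t$ lies in $\ker\Gamma_1$ and is mapped to $z$.

There is therefore a linear map $\Lambda\colon\R^m\to\R^{K_1}$ with
\[
\pi\Lambda=I,\qquad \Lambda v^*=u^*,\qquad \Lambda(\ker\Gamma)\subseteq\ker\Gamma_1 .
\]
By the last property, $\Gamma_1\Lambda=\Theta\Gamma$ for a linear map $\Theta\colon S\to S_1$. The old part of $\Theta s$ is $s$, while vectors in $\Gamma_1(\ker\pi)$ have old part zero. Since $\R^{K_1}=\im\Lambda\oplus\ker\pi$, it follows that $S_1=\Theta S\oplus\Gamma_1(\ker\pi)$.

Write $S'=S_1\oplus V$, and let $p\colon S'\to V$ be the projection along $S_1$. Choose a subspace $E_1\subseteq\ker\pi$ which $\Gamma_1$ maps isomorphically onto $\Gamma_1(\ker\pi)$. Choose a subspace $E_2\subseteq\R^{K_2}$ which $p\Gamma_2$ maps isomorphically onto $V$. Then
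\[
\mathcal L\colon S\times E_1\times E_2\to S',\qquad \mathcal L(s,\zeta_1,\zeta_2)=\Theta s+\Gamma_1\zeta_1+p\Gamma_2\zeta_2,
\]
is an isomorphism. Finally, let $w^*$ be the $K_2$-part of a steady flux of $\cR'$. It is positive, and $p\Gamma_2w^*=0$.

\medskip\noindent{\bf Step 2: rate constants.}
Let $a_k$ and $c_k$ be the old and new parts of the reactant complex of reaction $k$ of $\cR'$. For $(x,\kappa)$ near $(\theta(0),\kappa^*)$ and small $\zeta=(\zeta_1,\zeta_2)\in E_1\times E_2$, put
\[
\mu_k=\int_0^T\phi^\kappa_t(x)^{a_k}\dd t,\qquad
\lambda_k=\begin{cases}(\Lambda\bar v(x,\kappa)+\zeta_1)_k/\mu_k&(k\in K_1),\\ (w^*+\zeta_2)_k/\mu_k&(k\in K_2).\end{cases}
\]
Choose a compact neighbourhood $U$ of $(\theta(0),\kappa^*)$ and a closed ball $D'$ about $0$ in $E_1\times E_2$ such that all $\lambda_k$ are positive on $U\times D'$. If $k\in K_1$ becomes reaction $j$ of $\cR$, then $\mu_k=\bar v_j/\kappa_j$. Consequently
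\begin{equation}\label{eqsum}
\pi\big((\lambda_k)_{k\in K_1}\big)=\kappa .
\end{equation}

Let $\epsilon>0$, and let $|c_k|$ be the sum of the entries of $c_k$. Give reaction $k$ the rate constant $\epsilon^{|c_k|}\lambda_k$ if $k\in K_1$, and $\epsilon^{1+|c_k|}\lambda_k$ if $k\in K_2$. Write the concentrations of the old and new species as $\xi$ and $\epsilon^{-1}\one+\eta$. The mass action system of $\cR'$ becomes
\begin{equation}\label{eqbig}
\frac{\mathrm d}{\mathrm dt}\begin{pmatrix}\xi\\ \eta\end{pmatrix}=\Gamma_1\rho_{K_1}+\epsilon\,\Gamma_2\rho_{K_2},\qquad
\rho_k=\lambda_k\,\xi^{a_k}(\one+\epsilon\eta)^{c_k}.
\end{equation}
We solve it with initial condition $(\xi,\eta)=(x,0)$.

System \eqref{eqbig} also makes sense for $\epsilon=0$. In that case \eqref{eqsum} gives $\xi(t)=\phi^\kappa_t(x)$, and $\eta$ is found by integration. So for all small $\epsilon\ge0$ and all $(x,\kappa,\zeta)\in U\times D'$, the solution exists on $[0,T]$ and depends continuously on these data. Let $\bar\rho=\int_0^T\rho\dd t$, and define
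\[
\Psi_\epsilon(x,\kappa,\zeta)=\Gamma_1\bar\rho_{K_1}+\epsilon(I-p)\Gamma_2\bar\rho_{K_2}+p\Gamma_2\bar\rho_{K_2}\in S'.
\]
The displacement of the solution over $[0,T]$ is $(I-p)\Psi_\epsilon+\epsilon\,p\Psi_\epsilon$, so it vanishes whenever $\Psi_\epsilon$ does. For $\epsilon=0$ we have $\bar\rho_{K_1}=\Lambda\bar v+\zeta_1$ and $\bar\rho_{K_2}=w^*+\zeta_2$. Therefore
\[
\Psi_0(x,\kappa,\zeta)=\mathcal L\big(\Phi(x,\kappa),\zeta_1,\zeta_2\big).
\]

\medskip\noindent{\bf Step 3: degree.}
Choose $\iota\colon D\to U$ as in the definition of an essential solution. The map $(d,\zeta)\mapsto\Psi_0(\iota(d),\zeta)$ has no zeros on the boundary of $D\times D'$. Its degree is, up to sign, that of $\Phi\circ\iota$, and so is nonzero. As $\Psi_\epsilon\to\Psi_0$ uniformly, $\Psi_\epsilon$ has a zero in $U\times D'$ for every small $\epsilon>0$.

This zero gives positive rate constants for $\cR'$ and a solution which returns to its initial point at time $T$. By taking first $U$ and then $\epsilon$ small, we make $\xi$ as close to $\theta$ as we please. In particular, the solution is positive and nonconstant.
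\end{proof}

\begin{remark}[The hypotheses of Theorem~\ref{thmmain}]
Neither hypothesis can simply be dropped. The Lotka reactions $X\to2X$, $X+Y\to2Y$, $Y\to0$ have periodic orbits. Adding $0\to X$ leaves the CRN consistent, but the Dulac function $1/xy$ then rules out periodic orbits. As for lifting, Example~6.1 of \cite{B18} is a consistent CRN without periodic orbits which has an induced subnetwork with stable oscillation.
\end{remark}

\begin{remark}[Multistationarity behaves differently]
The CRN $X+2Y\to3Y$, $Y\to X$ admits two nondegenerate equilibria on one class. After opening $X$ it is still consistent, but has exactly one equilibrium for all rate constants. Thus Proposition~\ref{propmain} has no analogue for multistationarity.
\end{remark}

\begin{thm}[Adding a module]\label{thmmodule}
Let $\cR$ be an induced subnetwork of $\cR'$, with complementary network $\cN$. In the notation of \eqref{eqblocks}, suppose that
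\begin{enumerate}
\item[(i)] $A=0$ or $B=0$;
\item[(ii)] $A_l=0$ or $B_l=0$;
\item[(iii)] $\rank\cR'=\rank\cR+\rank\cN$.
\end{enumerate}
If $\cR$ admits a periodic orbit of type $\sP$ and $\cN$ admits an equilibrium of type $\sP$, then $\cR'$ admits a periodic orbit of type $\sP$. (The condition on $\cN$ is vacuous if $\cN$ has rank $0$.)
\end{thm}

\begin{proof}
Let $\theta$ be the periodic solution, with rate constants $\kappa^*$. Let $y^*$ be the equilibrium of $\cN$, with rate constants $\lambda^*$. Write $\langle\cdot\rangle$ for the mean over a period, and put
\[
v=\kappa^*\circ x^{\Gamma_l}\circ(y/y^*)^{B_l},\qquad
w=\big(\lambda^*/\langle\theta^{A_l}\rangle\big)\circ x^{A_l}\circ y^{C_l}.
\]
Given $\alpha,\beta>0$, let the old and new species have concentrations $x$ and $\alpha y$. Then $v$ and $\beta w$ are mass action rates for the old and new reactions, and with these rates
\[
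\dot x=\Gamma v+\beta Aw,\qquad \alpha\dot y=Bv+\beta Cw .
\]

Suppose first that $B=0$. Then $\rank\Gamma'=\rank C+\dim(S+A\ker C)$, so (iii) says that $A\ker C\subseteq S$. Hence $A=LC+\Gamma M$ for some matrices $L$ and $M$. Take $\alpha=\epsilon$ and $\beta=\epsilon^2$, and use coordinates $\xi=x-\epsilon L(y-y^*)$ and $\eta=y$. We obtain
\[
\dot\xi=\Gamma(v+\epsilon^2Mw),\qquad\dot\eta=\epsilon\,Cw .
\]

Suppose instead that $A=0$. In the same way, (iii) gives $B=L\Gamma+CM$ for some $L$ and $M$. Take $\alpha=\epsilon^{-2}$ and $\beta=\epsilon^{-1}$, and use coordinates $\xi=x$ and $\eta=y-\epsilon^2L(x-\theta(0))$. We obtain
\[
\dot\xi=\Gamma v,\qquad\dot\eta=\epsilon\,C(w+\epsilon Mv).
\]

In both cases the stoichiometric subspace of $\cR'$ becomes $S\times\im C$ in the new coordinates: it is contained in this space, and has the same dimension by (iii). We restrict to the class $(\theta(0)+S)\times(y^*+\im C)$ and apply Lemma~\ref{lemav}. For $\epsilon=0$ and $\eta=y^*$, the equation for $\xi$ is that of $\cR$. The averaged vector field is
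\[
g(\eta)=C\Big(\lambda^*\circ\big(\langle\theta_\eta^{A_l}\rangle/\langle\theta^{A_l}\rangle\big)\circ\eta^{C_l}\Big).
\]
If $A_l=0$, both means equal $\one$. If $B_l=0$, then $\theta_\eta=\theta$. So by (ii), $g(\eta)=C(\lambda^*\circ\eta^{C_l})$, which is the vector field of $\cN$. The lemma now gives a periodic orbit of type $\sP$, and it is positive for small $\epsilon$.
\end{proof}

\begin{remark}[Weakly reversible modules, and E1, E3, E4, E5]
Suppose that $\cN$ is weakly reversible, with reactions $c_k\to c_k'$. It is standard that $\cN$ admits a linearly stable equilibrium. Indeed, take $\lambda^*$ to be a positive circulation on the graph of complexes. Then $\one$ is an equilibrium, and its Jacobian matrix $J$ satisfies
\[
\zeta^{\mathrm t}J\zeta=-\tfrac12\sum_k\lambda^*_k\big(\zeta\cdot(c_k'-c_k)\big)^2,
\]
which is negative for nonzero $\zeta\in\im C$. So only the matrix conditions (i)--(iii) remain to be checked.

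Enlargement E1 is the case of no new species, and E3 is the case of no new reactions. In E4 we have $A=A_l=0$ and $\cN$ is $0\rightleftharpoons Y$. In E5 we have $B=B_l=0$ and $\cN$ consists of independent reversible reactions.
\end{remark}

\begin{example}
Let $X$ be a species of $\cR$, and add the reactions $X\to Y$ and $2Y\to2X$, where $Y$ is new. The rank goes up, although $Y$ occurs neither in a reversible reaction nor in an intermediate complex, so this is not one of E1--E6. The complementary network $0\to Y$, $2Y\to0$ has a linearly stable equilibrium, and (i)--(iii) hold. Hence stable oscillation is inherited.
\end{example}

We say that a subspace $S$ \emph{splits along} a set of species $I$ if $\Pi_IS\subseteq S$. Equivalently, the conservation laws have a basis each member of which is supported either inside or outside $I$. Cappelletti, Feliu and Wiuf \cite{CFW} introduced this condition to lift equilibria. The next result carries it over to periodic orbits, by the argument used for E2 in \cite{B18}.

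\begin{thm}[Opening some of the species]\label{thmopen}
Suppose that $\cR$ admits a periodic orbit of type $\sP$, and that its stoichiometric subspace splits along $I$. Then the CRN obtained by opening the species in $I$ admits a periodic orbit of type $\sP$.
\end{thm}

\begin{proof}
Let $\theta$ be the periodic solution. For $i\in I$, add $\epsilon\theta_i(0)$ to the rate constant of the inflow and $\epsilon$ to that of the outflow, counting absent reactions as having rate constant $0$. This adds $-\epsilon\Pi_I(x-\theta(0))$ to the vector field.

The new stoichiometric subspace is $S+\R^I=S\oplus V$ for some $V\subseteq\R^I$. Write $x=\xi+\eta$ with $\xi\in\theta(0)+S$ and $\eta\in V$. Since $\Pi_I(\xi-\theta(0))\in S$, we get $\dot\eta=-\epsilon\eta$. Now apply Lemma~\ref{lemav} with $g(\eta)=-\eta$.
\end{proof}

Opening species preserves consistency. So even without splitting, Theorem~\ref{thmmain} shows that some periodic orbit survives the opening of any set of species.

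\section{Limits to inheritance}

We first show that the conclusion of Theorem~\ref{thmmain} cannot be strengthened to give a nondegenerate or stable orbit.

\begin{thm}[Loss of nondegeneracy]\label{thmloss}
There are CRNs $\cR_0$ and $\cR_0'$ on five species, with $\cR_0'$ obtained from $\cR_0$ by adding two reactions, such that:
\begin{enumerate}
\item[(i)] $\cR_0$ admits a linearly stable periodic orbit, but no nondegenerate equilibrium;
\item[(ii)] $\cR_0'$ admits a linearly stable equilibrium;
\item[(iii)] for all rate constants, every periodic orbit of $\cR_0'$ is degenerate and fails to be asymptotically stable.
\end{enumerate}
\end{thm}

The proof is in \ref{apploss}. The CRN $\cR_0$ is also a useful test network, since it turns questions about periodic orbits into questions about equilibria.

\begin{lemma}\label{lemtest}
Let $\cG$ have no species in common with $\cR_0$. Then $\cR_0\cup\cG$ admits a periodic orbit of type $\sP$ if and only if $\cG$ admits an equilibrium of type $\sP$.
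\end{lemma}

\begin{proof}
The system is a direct product, so ``if'' follows from Theorem~\ref{thmloss}(i). Conversely, take a periodic solution of type $\sP$. Its monodromy matrix on the stoichiometric subspace has two diagonal blocks, and has $1$ as a simple eigenvalue. The block belonging to $\cR_0$ has the eigenvalue $1$, because that component is either periodic or a degenerate equilibrium. So the block belonging to $\cG$ does not, and that component is an equilibrium. The eigenvalues of this block are multipliers of the orbit, so the equilibrium is of type $\sP$.
\end{proof}

\begin{thm}[Converses to Theorems~\ref{thmmodule} and \ref{thmopen}]\label{thmconverse}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\cM$ be a CRN whose species are divided into sets $X$ and $Y$, and let $\cN$ be obtained by deleting the species $X$. The following are equivalent:
\begin{itemize}
\item $\cR\cup\cM$ admits a nondegenerate periodic orbit whenever $\cR$ admits one and has no species in $Y$;
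\item $\rank\cM=\rank\cN$, and $\cN$ admits a nondegenerate equilibrium.
\end{itemize}
\item[(b)] Let $\cN$ be a CRN on species $Y$. The following are equivalent:
\begin{itemize}
\item whenever $\cR$ admits a periodic orbit of type $\sP$ and has no species in $Y$, the same type is admitted after inserting the species $Y$ into the reactions of $\cR$ in any way and adding $\cN$;
\item $\rank\cN=|Y|$, and $\cN$ admits an equilibrium of type $\sP$.
\end{itemize}
\item[(c)] Let $S\subseteq\R^n$ be spanned by integer vectors, and suppose that $S$ does not split along $I$. Then there is a CRN $\cG$, with stoichiometric subspace $S$ and no species in common with $\cR_0$, such that $\cR_0\cup\cG$ admits a linearly stable periodic orbit, but admits no nondegenerate periodic orbit once the species in $I$ are opened.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $A$ and $C$ be the rows of the stoichiometric matrix of $\cM$ belonging to $X$ and $Y$. The rank condition says that $\ker C\subseteq\ker A$. If the second statement holds, regard all of $X$ as species of $\cR$ and apply Theorem~\ref{thmmodule} with $B=B_l=0$.

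Now assume the first statement. For each $X_i\in X$ take a further species $U_i$. Let $\cG$ consist of the reactions
\[
X_i+U_i\to2U_i,\qquad U_i\to X_i ,
\]
the basic example of absolute concentration robustness \cite{SF}. Its equilibria are linearly stable, so $\cR_0\cup\cG$ admits a linearly stable periodic orbit. By assumption and Lemma~\ref{lemtest}, $\cG\cup\cM$ admits a nondegenerate equilibrium. If $w(x,y)$ denotes the rates of $\cM$, the equations are
\[
\dot u_i=u_i(k_ix_i-k_i'),\qquad\dot x=-\dot u+Aw,\qquad\dot y=Cw .
\]
In the coordinates $(u,x,y)$, the stoichiometric subspace contains $(A\zeta,0,C\zeta)$ for every $\zeta$. At the equilibrium $k_ix_i=k_i'$, so the Jacobian matrix acts by
\[
(A\zeta,0,C\zeta)\mapsto(0,\;A\,D_yw\,C\zeta,\;C\,D_yw\,C\zeta).
\]
By nondegeneracy, $C\zeta=0$ implies $A\zeta=0$, which is the rank condition. It follows that if $C\,D_yw\,C\zeta=0$ then the whole image vanishes, and so $C\zeta=0$. Thus $C\,D_yw$ is injective on $\im C$. Absorbing the equilibrium values of $x$ into the rate constants, we obtain a nondegenerate equilibrium of $\cN$.

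(b) The second statement implies the first by Theorem~\ref{thmmodule} with $A=A_l=0$; condition (iii) holds because $C$ has full row rank. Conversely, taking $\cR=\cR_0$ and inserting nothing, Lemma~\ref{lemtest} shows that $\cN$ admits an equilibrium of type $\sP$. If $\rank\cN<|Y|$, then $\cN$ conserves some linear form $\ell\cdot y$ with a coefficient $\ell_i\ne0$. Insert $Y_i$ as a product into one reaction of $\cR_0$. Then $\ell\cdot y$ is strictly monotone, and there are no periodic orbits.

(c) Choose a basis $s_1,\dots,s_r$ of $S$ consisting of integer vectors, such that $s_1,\dots,s_a$ span $S\cap\R^I$ and $s_{b+1},\dots,s_r$ span $S\cap\R^{I^c}$. Since $S$ does not split, $a<b$. Choose integer vectors $d_j$ with $d_j\cdot s_j>0$ and $d_j\cdot s_i=0$ for $i\ne j$. We may take $d_j\in\R^I$ for $j\le b$, because $\Pi_Is_1,\dots,\Pi_Is_b$ are independent and $\Pi_Is_i=0$ for $i>b$.

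Let $\nu_j$ be the sum of the entrywise absolute values of $s_j$ and $d_j$. Let $\cG$ have the reactions $\nu_j\to\nu_j+s_j$ and $\nu_j+d_j\to\nu_j+d_j-s_j$. Its vector field is
\[
\sum_j\psi_j(x)\,s_j,\qquad\psi_j(x)=x^{\nu_j}(k_j-k_j'x^{d_j}).
\]
When all rate constants are $1$, the point $\one$ is an equilibrium whose Jacobian matrix sends $s_j$ to $-(d_j\cdot s_j)s_j$. It is therefore linearly stable.

Now open the species in $I$, and consider any equilibrium. The vectors $\Pi_{I^c}s_j$ with $j>a$ are independent, so $\psi_j=0$ for $j>a$. The space $W=\Pi_{I^c}S$ has dimension $r-a$ and lies in the new stoichiometric subspace. The flow terms, and the $\psi_j$ with $j\le a$, depend only on the species in $I$. For $a<j\le b$, the vanishing factor $k_j-k_j'x^{d_j}$ depends only on these species. So all of these terms have zero derivative along $W$. The Jacobian matrix thus maps $W$ into the span of $s_{b+1},\dots,s_r$, whose dimension is less than $r-a$. Hence the equilibrium is degenerate. Both assertions now follow from Lemma~\ref{lemtest}.
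\end{proof}

One might hope to reduce all inheritance of oscillation in fully open CRNs to inheritance of Hopf bifurcation. Conjecture~5.2 of \cite{B18} points in this direction. It states that a fully open CRN has no positive periodic orbit if its Jacobian matrix has no purely imaginary eigenvalues at any positive point, for any rate functions in a given scaling invariant class such as mass action. The conjecture is false.

\begin{thm}[Oscillation without Hopf bifurcation]\label{thmhurwitz}
There is a fully open CRN on three species which admits a linearly stable periodic orbit although, for all rate constants and at all positive points, every eigenvalue of its Jacobian matrix has negative real part.
\end{thm}

The proof is in \ref{apphurwitz}. Individual vector fields with a periodic orbit and an everywhere Hurwitz Jacobian matrix are known in dimension four \cite{BL} and, recently, in dimension three \cite{CR}. What is new here is that the Hurwitz property holds throughout the family defined by a CRN.

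\section{Conclusions}

The main conclusion can be put as follows.
\begin{quote}
Adding reactions to a mass action CRN with an essential periodic orbit destroys its capacity for oscillation only if it also destroys its capacity for positive equilibria.
\end{quote}
Nondegeneracy and stability are more fragile. They survive any finite sequence of the enlargements in Theorems~\ref{thmmodule} and \ref{thmopen} and E6. Theorems~\ref{thmloss} and \ref{thmconverse} show that they cannot survive in general, and identify the exact conditions in three natural settings.

Several questions remain open. We do not know whether, for fully open CRNs, the word ``essential'' can be removed from Theorem~\ref{thmmain}. In Theorem~\ref{thmconverse}(a) we have characterised the modules which always preserve nondegenerate oscillation, but for linear stability we have only the sufficient condition of Theorem~\ref{thmmodule}. Finally, the CRNs in Theorems~\ref{thmloss} and \ref{thmhurwitz} have high molecularity, and it would be interesting to know whether bimolecular examples exist.

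\appendix

\section{Proof of Theorem~\ref{thmloss}}\label{apploss}

The construction is modelled on the Nos\'e--Hoover thermostat \cite{Hoover}. Let $\Omega=X_1+\dots+X_5$. The $j$th reaction of $\cR_0'$ is $\Omega+a_j\to\Omega+a_j+\gamma_j$, with rate constant $k_j$, where
\[
\begin{array}{c|c|c||c|c|c}
j&a_j&\gamma_j&j&a_j&\gamma_j\\ \hline
1&X_1+X_3&X_2+X_3&6&X_4&-X_1-X_3\\
2&X_3&-X_2-X_3&7&X_1&X_4\\
3&X_3&X_1+X_3&8&X_5&-X_4\\
4&X_2+X_3&-X_1-X_3&9&X_4&X_5\\
5&0&X_1+X_3&10&0&-X_5
\end{array}
\]
The CRN $\cR_0$ consists of reactions $1$ to $8$. The vector field of $\cR_0'$ is $x_1x_2x_3x_4x_5$ times
\begin{align*}
\dot x_1&=x_3(k_3-k_4x_2)+k_5-k_6x_4,&\dot x_4&=k_7x_1-k_8x_5,\\
\dot x_2&=x_3(k_1x_1-k_2),&\dot x_5&=k_9x_4-k_{10},\\
\dot x_3&=\dot x_1+\dot x_2 .
\end{align*}
The positive factor changes neither orbits nor Poincar\'e maps, and multiplies the Jacobian matrix at an equilibrium by a positive number. We therefore omit it. Put
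\[
p=x_1-\frac{k_2}{k_1},\quad q=x_2-\frac{k_3}{k_4},\quad w=x_4-\frac{k_5}{k_6},\quad c=x_5-\frac{k_2k_7}{k_1k_8}.
\]
On each class $x_3=Z:=Z_0+p+q$ for a constant $Z_0$, and
\begin{equation}\label{eqNH}
\dot q=k_1Zp,\quad\dot p=-k_4Zq-k_6w,\quad\dot w=k_7p-k_8c,\quad\dot c=k_9(w-w_0),
\end{equation}
where $w_0=k_{10}/k_9-k_5/k_6$. For $\cR_0$ the last equation is absent, and $c$ is constant on each class.

\medskip\noindent{\bf The equilibria of $\cR_0$.}
These are given by $p=c=0$ and $k_6w=-k_4Zq$. None is isolated in its class, so all are degenerate.

\medskip\noindent{\bf A stable periodic orbit of $\cR_0$.}
Take $k_1=\dots=k_6=1$, $k_7=k_8=\sigma$, $Z_0=1$ and $c=-1/10$. With $w=\sigma\omega$ we get
\[
\dot q=Zp,\qquad\dot p=-Zq-\sigma\omega,\qquad\dot\omega=p-c .
\]
We apply Lemma~\ref{lemcentre} with $H=(p^2+q^2)/2$. Let $\varrho=2\sqrt H<1$. For $\sigma=0$ the point $(q,p)$ moves round a circle, with $Z=1+\varrho\cos\varphi$ and $\dot\varphi=Z$ for a suitable angle $\varphi$. So the period is $T=2\pi/\sqrt{1-\varrho^2}$, and $\langle Z\rangle=\sqrt{1-\varrho^2}$. Since $\dot Z=Z(p-q)$, we also have
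\begin{equation}\label{eqp}
p=\tfrac12(Z-1)+\tfrac12\frac{\mathrm d}{\mathrm dt}\log Z .
\end{equation}
Hence $b=T\big(\tfrac12(\sqrt{1-\varrho^2}-1)-c\big)$. This vanishes at $\varrho=3/5$, with negative derivative.

Over that circle $\oint(p-c)\,\omega\dd t=\oint\omega\dot\omega\dd t=0$, so
\[
a=-\oint p\,\omega\dd t=-c\oint\omega\dd t .
\]
Thus $a$ vanishes when $\langle\omega\rangle=0$, and $a'=-cT>0$. The lemma gives a periodic orbit with nonreal multipliers for small $\sigma>0$. It corresponds to positive concentrations, since $|p|$, $|q|$, $|w|$, $|c|$ and $|Z-1|$ are all less than $1$.

The divergence is $p-q=\dot Z/Z+\sigma\omega/Z$, whose integral around the orbit is $\sigma\oint(\omega/Z)\dd t$. We evaluate the last integral in the limit $\sigma=0$. Choose $\varphi(0)=0$, so that $Z$ is an even function of $t$. By \eqref{eqp} and $\langle\omega\rangle=0$,
\[
\omega(t)=\tfrac12\int_0^t(Z-\langle Z\rangle)\dd t'+\tfrac12\big(\log Z-\langle\log Z\rangle\big).
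\]
The first term is odd and periodic, so it contributes nothing. Therefore
\[
\oint\frac{\omega}{Z}\dd t=\frac12\oint\frac{\log Z-\langle\log Z\rangle}{Z}\dd t<0,
\]
because $\log Z$ increases and $1/Z$ decreases with $Z$, and $Z$ is nonconstant. The orbit is thus linearly stable for small $\sigma>0$. This proves (i).

\medskip\noindent{\bf A stable equilibrium of $\cR_0'$.}
Let $k_5=2$ and let all other rate constants be $1$. Then $x=(1,2,1,1,1)$ is an equilibrium. The linearisation on its class is
\[
\dot p=-p-2q-w,\quad\dot q=p,\quad\dot w=p-c,\quad\dot c=w,
\]
where the letters now denote deviations from the equilibrium. The characteristic polynomial $\lambda^4+\lambda^3+4\lambda^2+\lambda+2$ satisfies the Routh--Hurwitz conditions. This proves (ii).

\medskip\noindent{\bf The periodic orbits of $\cR_0'$.}
Consider any positive periodic solution of \eqref{eqNH}. On it $p\not\equiv0$, for otherwise $q$, $Z$, $w$ and $c$ would in turn be constant. At a minimum of $q$ we have $p=0$, and so $Z_0+q=Z>0$. Hence $Z_0+q>0$ along the whole solution, and
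\[
0=\oint\frac{\dot q}{k_1(Z_0+q)}\dd t=\oint p\dd t+\oint\frac{p^2}{Z_0+q}\dd t .
\]
So $\oint p\dd t<0$, and the equation for $w$ gives $\oint c\dd t<0$. On the other hand,
\[
V=\frac{k_4}{k_1}q^2+p^2+\frac{k_6}{k_7}w^2+\frac{k_6k_8}{k_7k_9}c^2
\qquad\text{satisfies}\qquad
\dot V=-\frac{2k_6k_8}{k_7}\,w_0\,c .
\]
Integrating over a period forces $w_0=0$.

Then $V$ is a first integral. Its only possible critical point on the class is $p=q=w=c=0$, which is an equilibrium. So the restriction of $V$ to a Poincar\'e section has nonzero derivative at the orbit, and is preserved by the Poincar\'e map. Consequently $1$ is a multiplier, and the orbit does not attract a neighbourhood in its class. This proves (iii). \qed

\section{Proof of Theorem~\ref{thmhurwitz}}\label{apphurwitz}

Let $\delta\in(0,1)$ be rational, and let $N$ be a positive integer such that $N\delta$ is an integer; both will be chosen below. Define the complexes
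\[
C_0=NX_2+NX_3,\qquad C_\pm=N(2\mp2\delta)X_2+N(2\pm\delta)X_3 .
\]
The CRN is the fully open network with the five further reactions
\begin{gather*}
NX_1\to NX_1+X_2,\qquad 2NX_1\to2NX_1+X_3,\\
X_1+C_0\to C_0,\qquad X_1+C_+\to C_+,\qquad X_1+C_-\to C_- .
\end{gather*}

\medskip\noindent{\bf The Jacobian matrix.}
For all rate constants and at all positive points, the Jacobian matrix $J$ has the sign pattern
\[
\begin{pmatrix}-&-&-\\ +&-&0\\ +&0&-\end{pmatrix}.
\]
This is a classical sign stable pattern \cite{JKD}. Indeed, if $\Delta$ is the positive diagonal matrix with entries $1$, $-J_{12}/J_{21}$ and $-J_{13}/J_{31}$, then $\Delta J+J^{\mathrm t}\Delta$ is diagonal with negative entries. So all eigenvalues of $J$ have negative real part.

\medskip\noindent{\bf A limiting system.}
Let $0<c<3$ and $\sigma>0$, and choose the rate constants so that
\begin{align*}
N\dot x_1&=1-N^{-1}x_1-x_1\big(x^{C_0}+\sigma x^{C_+}+\sigma x^{C_-}\big),\\
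N\dot x_2&=N^{-1}+x_1^N-(1-c/3)\,x_2,\\
N\dot x_3&=N^{-1}+x_1^{2N}-(1+c/3)\,x_3 .
\end{align*}
Use the coordinates $u=N\log x_1$, $s=N\log(x_2x_3)$ and $\omega=N\log(x_3/x_2^2)$. As $N\to\infty$, the vector field converges in $C^1$ on compact sets to
\begin{equation}\label{eqlim}
\begin{aligned}
\dot u&=1-e^s-\sigma\big(e^{2s+\delta\omega}+e^{2s-\delta\omega}\big),\\
\dot s&=e^u+e^{2u}-2,\\
\dot\omega&=h(u):=(e^u-1)^2-c .
\end{aligned}
\end{equation}
It suffices to find a periodic orbit of \eqref{eqlim} with nonreal multipliers. Such an orbit persists, with nonreal multipliers, for large $N$. It is then linearly stable, because in the original coordinates the divergence $\operatorname{tr}J$ is negative.

\medskip\noindent{\bf A periodic orbit of the limiting system.}
For $\sigma=0$, the equations for $(u,s)$ have a centre at the origin, with first integral
\[
H=e^s-1-s+\int_0^u(e^{u'}+e^{2u'}-2)\dd u'.
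\]
The solution through $(\varrho,0)$, and its period $T$, depend smoothly on small $\varrho$. Moreover $u=\varrho\cos\sqrt3\,t+O(\varrho^2)$, and similarly for $\dot u$. So the mean of $(e^u-1)^2$ is $\varrho^2/2+O(\varrho^3)$, and has positive derivative for small $\varrho>0$. Fix such a $\varrho$, and let $c$ equal this mean. In the notation of Lemma~\ref{lemcentre}, we then have $b=0$ and $b'>0$ on this orbit.

Along the orbit $e^s=1-\dot u$, and $\oint h(u)\dd t=\oint\dot u\,h(u)\dd t=0$. Hence
\[
Q:=\oint e^{2s}h(u)\dd t=\oint\dot u^2h(u)\dd t=-\tfrac38T\varrho^4+O(\varrho^5).
\]
We take $\varrho$ small enough that $Q<0$. Then we fix a rational $\delta\in(0,1)$ so small that both numbers
\[
Q_\pm=\oint e^{2s\pm\delta\tilde\omega}h(u)\dd t
\]
are negative. Integrating the time derivatives of $e^{2s\pm\delta\omega}$ over a period gives
\[
a(\omega_0)=-\oint\big(e^{2s+\delta\omega}+e^{2s-\delta\omega}\big)\dot s\dd t
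=\frac\delta2\big(e^{\delta\omega_0}Q_+-e^{-\delta\omega_0}Q_-\big).
\]
This function has a zero, and its derivative is negative. By Lemma~\ref{lemcentre}, system \eqref{eqlim} has a periodic orbit with nonreal multipliers for small $\sigma>0$. Fixing such a $\sigma$, and then taking $N$ large, completes the proof. \qed

\end{document}
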